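\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{construct}[subsection]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bK}{\mathbf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
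\newcommand{\Id}{\operatorname{Id}}

\title{On deciding whether a $\Pi$--algebra is realizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whitehead's realization problem asks which systems of groups, with prescribed Whitehead products and compositions, occur as the homotopy groups of a space. We show that it has no algorithmic solution. This holds even when the fundamental group is infinite cyclic, the higher groups are finitely generated modules over it, and all groups above dimension $21$ vanish. For simply connected systems of finitely generated groups in the same range, the problem is at least as hard as Hilbert's tenth problem over $\QQ$. The proof uses one $5$--torsion operation to force a higher order Whitehead product to be non-zero. The relations satisfied by this product then encode a given Diophantine equation.
\end{abstract}

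\maketitle

\section{Introduction}\label{cint}

J\,H\,C Whitehead showed in \cite{Wh} that any group, together with any sequence of modules over it, occurs as the homotopy groups of a space. This is no longer true once the Whitehead products and compositions are also prescribed, and the problem of recognizing the systems which do occur goes by his name. Our object here is to show that no effective criterion exists.

\subsection{The realization problem}
A graded group with all these operations is called a \emph{$\Pi$--algebra}, and it is \emph{realizable} if it is isomorphic to $\pi_\ast X$ for some space $X$. In the simply connected rational case there is no condition, by Quillen \cite{Qu}. For $\Pi$--algebras concentrated in two degrees, Baues and Frankland \cite{BF} give an algebraic criterion.

In general there are two obstruction theories. One, due to Blanc \cite{Bl}, uses higher homotopy operations. The other, due to Dwyer, Kan and Stover \cite{DKS} and Blanc, Dwyer and Goerss \cite{BDG}, uses Andr\'e--Quillen cohomology. In both, each obstruction depends on the choices made at earlier stages, and there may be infinitely many such choices. So they leave open the following:

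\subsection{Decision question}
Is there an algorithm which decides whether a $\Pi$--algebra, given by a finite amount of data, is realizable?

\medskip
For arbitrary finitely presented fundamental groups one expects a negative answer because of the word problem, which has little to do with homotopy operations. We therefore allow only the trivial group and $\ZZ$. Our main result is:

\begin{thm}\label{tmain}
Let $\Gamma$ be trivial or infinite cyclic. To each polynomial $F\in\ZZ[\Gamma][z_1,\dots,z_m]$ one can effectively assign a $\Pi$--algebra $\Lambda=\Lambda_F$ such that:
\begin{enumerate}
\item[(a)] $\Lambda_1=\Gamma$, and $\Gamma$ acts trivially on
\[
\Lambda_2=\ZZ^7,\qquad \Lambda_3=\ZZ,\qquad \Lambda_9=\ZZ,\qquad \Lambda_{10}=\ZZ/5 .
\]
The operations among these groups do not depend on $F$.
\item[(b)] $\Lambda_i$ is a finitely generated free $\ZZ[\Gamma]$--module for $i=12,13,15,16,20,21$, and all the remaining groups vanish.
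\item[(c)] $\Lambda$ is a retract of a realizable $\Pi$--algebra.
\item[(d)] $\Lambda$ is realizable if and only if $F$ has a zero in $\QQ[\Gamma]^m$.
\end{enumerate}
\end{thm}

Here ``effectively'' means that all operations of $\Lambda_F$ not covered by (a) are given, as in Proposition~\ref{ptable}, by a finite list of matrices over $\ZZ[\Gamma]$ which can be computed from $F$.

\begin{cor}\label{cmain}
\begin{enumerate}
\item[(a)] For $\Gamma=\ZZ$, no algorithm decides whether $\Lambda_F$ is realizable. In fact, the set of $F$ for which $\Lambda_F$ is not realizable is not recursively enumerable.
\item[(b)] An algorithm deciding the realizability of simply connected $\Pi$--algebras of finite type which vanish above dimension $21$ would solve Hilbert's tenth problem over $\QQ$.
\end{enumerate}
\end{cor}

Thus no computable sequence of computable obstructions can detect all non-realizable $\Pi$--algebras. Note that (b) is only a reduction: we do not prove that the simply connected problem is undecidable.

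\subsection{Higher order operations}
Rationally, a realization of $\Lambda$ involves a choice of higher order Whitehead products, subject to quadratic equations. These equations are homogeneous, so one can always choose all the higher products to be zero. The main point of the proof is to rule out this solution using primary operations only.

We do so with the element $\alpha_1\in\pi_{10}S^3$. The operations in dimensions $\leq 10$ force one $k$--invariant of any realization to be a non-zero quintic form $f$. The operations in the higher dimensions then force a matrix factorization $\Psi\Phi=f\cdot\gamma$, much as in Eisenbud \cite{Ei}, where $\gamma$ is a prescribed Whitehead product. The existence of such a factorization is an arbitrary Diophantine problem.

\subsection{Related work}
Hilbert's tenth problem has been used in homotopy theory by Anick \cite{An}, for Poincar\'e series of loop spaces, and by \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner \cite{CKMVW} and Manin \cite{Ma}, for the extension problem. The idea of reading polynomial equations off Whitehead products comes from the last two papers. There the spaces are given and a map is sought, while here the $k$--invariants themselves are the unknowns.

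On the arithmetic side we need only the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, that no algorithm decides whether an integer polynomial has an integer zero. Its analogue for Laurent polynomials is due to Pappas \cite{Pa}, following Denef \cite{De}. We include the short argument for $\QQ[t^{\pm1}]$ in \S\ref{sproofcor}.

\subsection{Notation and conventions}
Spaces are pointed connected CW complexes, fibers are homotopy fibers, and $P_nX$ is the $n$th Postnikov section of $X$. Throughout, $\Gamma$ is either trivial or infinite cyclic with generator $t$. We write $R:=\ZZ[\Gamma]$ and $R_\QQ:=\QQ[\Gamma]$. Complexes are graded homologically, with $H_i(M[j])=H_{i-j}M$. A sign $\pm$ in a formula for a Whitehead product or a holonomy depends only on the dimensions involved. We never need its value.

\subsection{Organization}
Section~\ref{cloc} collects what we need on $\Pi$--algebras and local systems. In Section~\ref{cbase} we construct the part of $\Lambda_F$ in dimensions $\leq10$. Section~\ref{cfact} turns a Diophantine equation into a factorization problem for matrices, and Section~\ref{creal} turns this into a realization problem. Theorem~\ref{tmain} and Corollary~\ref{cmain} are deduced in Section~\ref{cund}.

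\section{$\Pi$--algebras and local systems}\label{cloc}

The material in this section is standard. We record it in the form in which it will be used.

\begin{defn}
Let $\Pi$ be the homotopy category of finite wedges of spheres of dimensions $\geq1$. A \emph{$\Pi$--algebra} is a functor $\Lambda$ from $\Pi^{\mathrm{op}}$ to pointed sets which takes wedges to products. We write $\Lambda_n:=\Lambda(S^n)$.
\end{defn}

Applying Hilton's theorem \cite{Hi} to the universal cover of a wedge of spheres, one obtains:

\begin{fact}\label{fhilton}
Every operation in a $\Pi$--algebra is a composite of the group operations, the action of $\Lambda_1$, Whitehead products, and compositions $x\mapsto x\circ\alpha$ with $\alpha\in\pi_mS^n$. So a graded subset closed under these is a sub-$\Pi$--algebra, and a graded map preserving them is a morphism.
\end{fact}

Since $x\circ\alpha$ is additive in $\alpha$, it vanishes whenever $\alpha$ has finite order and $\Lambda_m$ is torsion-free.

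\subsection{Local systems}\label{sloc}
For a space $Y$ and a commutative ring $k$, let $\Loc(Y;k)$ be the stable $\infty$--category of functors from $Y$ to complexes of $k$--modules. Equivalently, it is the $\infty$--category of modules over $C_\ast(\Omega Y;k)$. We have
\[
\Loc(Y;k[\Gamma])\simeq\Loc(B\Gamma\times Y;k).
\]
A complex will also denote the corresponding constant system. A class $a\in H^j(Y;\ZZ)$ is a map $\ZZ\to\ZZ[j]$ of constant systems. So for any map $\theta\colon\bM\to\bM'$ we have $a\otimes\theta\colon\bM\to\bM'[j]$, and a nullhomotopy of $a$ induces one of $a\otimes\theta$.

Write $H_\ast\bM$ for the homology of the stalk of $\bM$ at the base point. For $j\geq2$, an element $\alpha\in\pi_jY$ acts on it through its Hurewicz image in $H_{j-1}\Omega Y$. This defines the \emph{holonomy}
\[
h(\alpha)\colon H_i\bM\to H_{i+j-1}\bM ,
\]
which is natural in $\bM$ and $Y$. Up to sign, it is the differential in the Wang sequence of $\alpha^\ast\bM$.

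\begin{example}\label{ehol}
Let $\theta\colon M\to M'$ be a map of complexes, and let $\sigma$ generate $H^j(S^j;\ZZ)$. The local system $\fib(\sigma\otimes\theta)$ on $S^j$ has stalk $M\oplus M'[j-1]$, and its holonomy is $\pm\theta_\ast$.
\end{example}

\begin{fact}\label{fwp}
Let $E\to X\to Y$ be a fibration with $E$ simply connected. Let $x\in\pi_iE$, and let $\alpha\in\pi_jX$, $j\geq2$, have image $\bar\alpha\in\pi_jY$. The Whitehead product $[\alpha,x]$ then lifts canonically to $\pi_{i+j-1}E$.
\begin{enumerate}
\item[(a)] Its Hurewicz image is $\pm h(\bar\alpha)$ applied to that of $x$, where $h$ is the holonomy of the local system of reduced chains on the fibers.
\item[(b)] If $X\to Y$ is the fiberwise infinite loop space of $\bM\in\Loc(Y;\ZZ)$, and $\alpha$ lies in the zero section, then $[\alpha,x]=\pm h(\bar\alpha)x$.
\end{enumerate}
\end{fact}

Indeed, the pullback of the fibration to $S^j$ has a section, so it is given by a clutching map $S^{j-1}_+\wedge E\to E$. Both sides of each formula are obtained by evaluating this map on the top cell of $S^{j-1}_+\wedge S^i$.

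\begin{lemma}\label{ltwist}
Let $Y$ be simply connected of finite type, with minimal Sullivan model $(\cA,d)$. Let $\bM\in\Loc(Y;R_\QQ)$, and assume that $H:=H_\ast\bM$ is a finitely generated free graded $R_\QQ$--module. Then there is an element
\[
\Theta=\sum_m m\otimes\Theta_m\qquad\text{with}\qquad d\Theta+\Theta^2=0 .
\]
Here $m$ runs over the monomials of positive degree in $\cA$, and $\Theta_m\colon H_i\to H_{i+|m|-1}$ is $R_\QQ$--linear. If $m$ is a generator of $\cA$, then $\Theta_m$ is, up to sign, the holonomy of the dual element of $\pi_\ast Y\otimes\QQ$.
\end{lemma}

\begin{proof}
We may regard the cochains $C^\ast(Y;\bM)$ as a dg module over $\cA\otimes R_\QQ$ (see \cite[Sections~6 and~10]{FHT}). We claim that it is quasi-isomorphic to one of the form $(\cA\otimes H,d+\Theta)$.

Since $Y$ is simply connected, the layers of the Postnikov tower of $\bM$ are constant. Thus $\tau_{\leq i}\bM$ is the fiber of a map $\tau_{<i}\bM\to H_i[i+1]$. By induction $C^\ast(Y;\tau_{<i}\bM)$ has a model $\cA\otimes H_{<i}$ of the required form. This model is semifree, so the induced map to $\cA\otimes H_i[i+1]$ is represented by a map of dg modules. Its components $H_l\to\cA^{i+1-l}\otimes H_i$ are the new terms of $\Theta$. This proves the claim, and $d\Theta+\Theta^2=0$ says that $d+\Theta$ is a differential.

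The construction commutes with base change. A map $\alpha\colon S^j\to Y$ is modeled by a map $\cA\to H^\ast(S^j;\QQ)$ which kills decomposables and sends a generator $m$ of degree $j$ to $\langle m,\alpha\rangle\sigma$. Hence the Wang differential of $\alpha^\ast\bM$ is $\sum\langle m,\alpha\rangle\Theta_m$, summed over these generators.
\end{proof}

\section{Forcing a $k$--invariant}\label{cbase}

We now describe a $\Pi$--algebra, concentrated in dimensions $2$, $3$, $9$ and $10$, all of whose realizations have a rationally non-trivial $k$--invariant in degree $10$.

\subsection{A conic}
Let $BT:=K(\ZZ^7,2)$, with cohomology ring
\[
S:=\ZZ[u,v,w,y_0,y_1,y_2,y_3].
\]
Set
\[
q:=uw-v^2,\qquad g:=u^2-w^2,\qquad f:=wg^2,\qquad \bar S:=S/(q),
\]
so that $q$ and $g$ have degree $4$, and $f$ has degree $10$. The ring $\bar S$ is torsion-free, and $\bar S/5$ is a domain. Let $\ev\colon S\to\ZZ$ send $w$ to $1$ and the other variables to $0$. Then $\ev(q)=0$ and $\ev(f)=1$.

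Modulo $5$ we have $\mathcal P^1q=u^5w+uw^5-2v^6$. Since $v^6=u^3w^3$ in $\bar S$, this gives
\begin{equation}\label{eqp}
\mathcal P^1q=uf\qquad\text{in }\bar S/5 .
\end{equation}
Let $Y_3$ be the fiber of $q\colon BT\to K(\ZZ,4)$.

\begin{lemma}\label{lcoh}
\begin{enumerate}
\item[(a)] $H^j(Y_3;\ZZ_{(5)})=\bar S^j\otimes\ZZ_{(5)}$ for $j\leq11$.
\item[(b)] $H^{11}(Y_3;\FF_5)=0$.
\item[(c)] The kernel of $\bar S^{12}/5\to H^{12}(Y_3;\FF_5)$ is spanned by $uf$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Serre spectral sequence of $K(\ZZ,3)\to Y_3\to BT$. In degrees $\leq11$, the cohomology of the fiber has basis $1,\iota_3$ over $\ZZ_{(5)}$, and basis $1,\iota_3,\mathcal P^1\iota_3$ over $\FF_5$. In both cases $d_4$ on the row of $\iota_3$ is multiplication by $q$, which is injective. This gives (a).

The class $\mathcal P^1\iota_3$ transgresses to $\mathcal P^1q$. By \eqref{eqp}, this is the non-zero element $uf$ of $E_{12}^{12,0}=\bar S^{12}/5$. This gives (b) and (c).
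\end{proof}

\subsection{The next two stages}
For $k\in H^{10}(Y_3;\ZZ)$, let $Y_9(k)$ be the fiber of $k\colon Y_3\to K(\ZZ,10)$. By Lemma~\ref{lcoh}(a), the class $k$ has a reduction $\bar k\in\bar S^{10}/5$ and a value $\ev(k)\in\ZZ_{(5)}$.

In degrees $<17$, the space $K(\ZZ,9)$ has the mod $5$ cohomology of a sphere. So by Lemma~\ref{lcoh}(b) we have an exact Gysin sequence
\begin{equation}\label{eqgysin}
0\to H^{11}(Y_9(k);\FF_5)\xrightarrow{\ \int\ }H^2(Y_3;\FF_5)\xrightarrow{\ \bar k\ }H^{12}(Y_3;\FF_5).
\end{equation}

For $\kappa\in H^{11}(Y_9(k);\FF_5)$, let $Y(k,\kappa)$ be the fiber of $\kappa\colon Y_9(k)\to K(\ZZ/5,11)$. Its non-zero homotopy groups are
\[
\pi_2=\ZZ^7,\qquad \pi_3=\ZZ\langle b\rangle,\qquad \pi_9=\ZZ\langle c\rangle,\qquad \pi_{10}=\ZZ/5 .
\]
Let $\alpha_1\in\pi_{10}S^3$ be an element of order $5$. Recall that $\mathcal P^1$ is non-zero on the mod $5$ cohomology of its mapping cone $J:=S^3\cup_{\alpha_1}e^{11}$.

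\begin{lemma}\label{lops}
Let $\ell:=\int\kappa$. Then in $\pi_\ast Y(k,\kappa)$:
\begin{enumerate}
\item[(a)] $[e,c]=\pm\ell(e)$ for all $e\in\pi_2$.
\item[(b)] If $\bar k=0$, then $b\circ\alpha_1=0$.
\item[(c)] If $k=f$ and $\kappa\neq0$, then $b\circ\alpha_1\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The principal action of $K(\ZZ,9)$ extends $e\vee c$ to a map $S^2\times S^9\to Y_9(k)$ lying over $e\colon S^2\to Y_3$. The value of $\kappa$ on its top cell is $\pm\ell(e)$. This value is the obstruction to lifting the top cell to $Y(k,\kappa)$, which is $\pm[e,c]$.

(b) If $\bar k=0$, there is a class $\iota\in H^9(Y_9(k);\FF_5)$ with $\int\iota=1$, and then $\kappa=\ell\iota$ by \eqref{eqgysin}. Since $\pi_{10}Y_9(k)=0$, the map $b$ extends to $J\to Y_9(k)$. The class $\ell$ vanishes on $J$, so $\kappa$ does too. Therefore the extension lifts to $Y(k,\kappa)$, and $b\circ\alpha_1=0$.

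(c) The fiber of $Y_9(f)\to BT$ is $W=K(\ZZ,3)\times K(\ZZ,9)$. In the mod $5$ Serre spectral sequence, the only terms of total degree $11$ and positive filtration are $E^{8,3}$ and $E^{2,9}$. On these, $d_4$ and $d_{10}$ respectively are injective, because $q$ and $f$ are non-zero in the domains $S/5$ and $\bar S/5$. So $\kappa|_W$ is a non-zero multiple of $\mathcal P^1\iota_3$.

If $b\circ\alpha_1=0$, then $b$ extends to a map $J\to Y_9(f)$ on which $\kappa$ vanishes. Since $J$ is $2$--connected, this map lifts to $W$, and the lift takes $\iota_3$ to a generator. This contradicts the fact that $\mathcal P^1\neq0$ on $J$.
\end{proof}

\begin{defn}
Let $\lambda\equiv1\pmod 5$ be an integer. By Lemma~\ref{lcoh}(c) and \eqref{eqgysin}, there is a unique $\kappa_\lambda\in H^{11}(Y_9(\lambda f);\FF_5)$ with $\int\kappa_\lambda=u$. We set $Y^\lambda:=Y(\lambda f,\kappa_\lambda)$.
\end{defn}

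\begin{prop}\label{pbase}
\begin{enumerate}
\item[(a)] For every $\lambda\equiv1\pmod5$, the evident identification of $\pi_\ast Y^\lambda$ with $\pi_\ast Y^1$ is an isomorphism of $\Pi$--algebras.
\item[(b)] Suppose that $\pi_\ast Y\cong\pi_\ast Y^1$ as $\Pi$--algebras. Then $P_3Y\simeq Y_3$, compatibly with the given isomorphism on $\pi_2$. For any such equivalence, the next $k$--invariant $k\in H^{10}(Y_3;\ZZ)$ of $Y$ satisfies $\ev(k)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $Z$ be the fiber of the reduction $\bar f\colon Y_3\to K(\ZZ/5,10)$. We have $uf=0$ in $H^{12}(Y_3;\FF_5)$, so $u\otimes\iota_9$ survives in the Serre spectral sequence of $Z\to Y_3$. It yields a class $\bar\kappa\in H^{11}(Z;\FF_5)$.

Since $\lambda\equiv1$, reduction of coefficients gives a map $Y_9(\lambda f)\to Z$ over $Y_3$. The pullback of $\bar\kappa$ has fiber integral $u$, so it is $\kappa_\lambda$. Thus every $Y^\lambda$ maps to the one space $\fib(\bar\kappa)$, by a map which is the identity on $\pi_2$, $\pi_3$ and $\pi_{10}$, and is reduction mod $5$ on $\pi_9$.

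Hence the Whitehead products and compositions with values in $\pi_3$ or $\pi_{10}$ do not depend on $\lambda$. Those taking classes of lower dimension to $\pi_9$ vanish, since $\pi_7=\pi_8=0$ and the groups $\pi_9S^2$ and $\pi_9S^3$ are finite. Now apply Fact~\ref{fhilton}.

(b) A class in $H^4(BT;\ZZ)$ is a quadratic form on $\pi_2$. For the first $k$--invariant of $Y$, this form is $e\mapsto\pm\,e\circ\eta$, as one sees by restricting to $\mathbb CP^2$. So it is determined by the $\Pi$--algebra, and $P_3Y\simeq Y_3$. It follows that $Y\simeq Y(k,\kappa)$ for some $k$ and $\kappa$.

By Lemma~\ref{lops}(a), $\int\kappa$ is a non-zero multiple of $u$. By \eqref{eqgysin} and Lemma~\ref{lcoh}(c), we then have $u\bar k=\varepsilon uf$ in $\bar S/5$ for some $\varepsilon\in\FF_5$. Since this ring is a domain, $\bar k=\varepsilon f$.

By Lemma~\ref{lops}(c), $b\circ\alpha_1\neq0$ in $Y^1$, and so also in $Y$. Then $\varepsilon\neq0$ by Lemma~\ref{lops}(b). Finally, $\ev(k)\equiv\varepsilon\pmod5$.
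\end{proof}

\section{Factorization problems}\label{cfact}

This section is purely algebraic.

\begin{defn}\label{dfact}
A \emph{representation} is a finitely generated free $R$--module $V$ with three endomorphisms $V_1,V_2,V_3$, which need not commute. We also write $V_0:=\Id$. A \emph{morphism} of representations is an $R$--linear map which intertwines these endomorphisms.

A \emph{factorization problem} $\cD=(A,B,C,\gamma)$ consists of three representations and a morphism $\gamma\colon A\to C$. We distinguish two kinds of solution:
\begin{enumerate}
\item[(a)] A \emph{rational solution} is a pair of $R_\QQ$--linear intertwining maps $\varphi\colon A\otimes\QQ\to B\otimes\QQ$ and $\psi\colon B\otimes\QQ\to C\otimes\QQ$ with $\psi\varphi=\gamma$.
\item[(b)] A \emph{$5$--local solution} consists of an integer $\lambda\equiv1\pmod5$ and morphisms $\varphi\colon A\to B$ and $\psi\colon B\to C$ with $\psi\varphi=\lambda\gamma$.
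\end{enumerate}
\end{defn}

\begin{lemma}\label{lconst}
If $s\in R_\QQ$ and $s^2+1$ is a unit, then $s\in\QQ$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma=\ZZ$. Both $s+i$ and $s-i$ are units of $\mathbb C[t^{\pm1}]$, so they are non-zero monomials. Their difference is a non-zero constant, so both are constant.
\end{proof}

\begin{prop}\label{pfact}
From $F\in R[z_1,\dots,z_m]$ one can compute a factorization problem $\cD_F$ such that:
\begin{enumerate}
\item[(a)] If $F$ has a zero over $R_\QQ$, then $\cD_F$ has a $5$--local solution.
\item[(b)] If $\cD_F$ has a rational solution, then $F$ has a zero over $R_\QQ$.
\end{enumerate}
\end{prop}

\begin{proof}
We proceed in four steps.

\medskip\noindent\textbf{Step 1.}\quad
We first remove the prime $5$ from the denominators, using a standard way of expressing that an element is non-zero (compare Moret-Bailly \cite{MB}). Let $F^h$ be the homogenization of $F$, and consider the system
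\begin{equation}\label{eqsys}
F^h(z_0,\dots,z_m)=0,\qquad z_0z'=s^2-6,\qquad (s^2+1)s'=1 .
\end{equation}
In a solution over $R_\QQ$ we have $s\in\QQ$, by Lemma~\ref{lconst}. So $s^2-6$ is a non-zero rational number, and $z_0$ is a unit. Thus $F$ has a zero over $R_\QQ$.

Conversely, write a zero of $F$ as $(z_1/z_0,\dots,z_m/z_0)$, with $z_i\in R$ and $z_0$ a non-zero integer. By Hensel's lemma there is an integer $s\equiv1\pmod5$ with $(s^2-6)/z_0\in\ZZ_{(5)}$. Since $s^2+1\equiv2\pmod 5$, the system \eqref{eqsys} has a solution over $\ZZ_{(5)}[\Gamma]$.

\medskip\noindent\textbf{Step 2.}\quad
By introducing new variables for products, we replace \eqref{eqsys} by an equivalent system of equations of degree $\leq2$, in variables $x_1,\dots,x_n$. Write these as
\[
\sum_{i,j=0}^n\beta^{(l)}_{ij}x_ix_j=0,\qquad\text{where }x_0:=1 .
\]
Over any commutative $R$--algebra, they are solvable if and only if the equations
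\[
a_0a'_0=1,\qquad a_ia'_0-a_0a'_i=0,\qquad \sum_{i,j}\beta^{(l)}_{ij}a_ia'_j=0
\]
are solvable. To see this, take $a=a'=x$ in one direction, and $x_i=a_i/a_0=a'_i/a'_0$ in the other.

The new system has the form $\beta(a,a')=\gamma_0$, where $\beta\colon R^{n+1}\times R^{n+1}\to R^N$ is bilinear and $\gamma_0=(1,0,\dots,0)$. A solution over $\ZZ_{(5)}[\Gamma]$ has a common denominator $\mu\equiv1\pmod5$. So it yields $a,a'\in R^{n+1}$ with $\beta(a,a')=\lambda\gamma_0$, where $\lambda=\mu^2\equiv1\pmod5$.

\medskip\noindent\textbf{Step 3.}\quad
Let $\cT$ be the algebra of triangular matrices
\[
\cT:=\begin{pmatrix}R&R^{n+1}&R^N\\0&R&R^{n+1}\\0&0&R\end{pmatrix},
\]
in which the $(1,2)$ and $(2,3)$ entries are multiplied using $\beta$. Let $e_1,e_2,e_3$ be its diagonal idempotents. Right multiplication identifies $\Hom_\cT(\cT e_i,\cT e_j)$ with $e_i\cT e_j$. Under this identification, composition of maps $\cT e_1\to\cT e_2\to\cT e_3$ is given by $\beta$, and $\gamma_0$ is a map $\cT e_1\to\cT e_3$. The same holds after tensoring with $\QQ$.

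\medskip\noindent\textbf{Step 4.}\quad
Finally, we reduce the number of operators to three by a familiar device (compare Brenner \cite{Br}). Let $t_1,\dots,t_r$ be an $R$--basis of $\cT$. For a $\cT$--module $U$ which is finitely generated and free over $R$, let $V:=U^r$. Let $V_1$ and $V_2$ be the upper and lower shift matrices, and let $V_3:=\operatorname{diag}(t_1,\dots,t_r)$.

The two shifts generate the ring of $r\times r$ integer matrices. So a linear map $U^r\to(U')^r$ which intertwines them has the form $\operatorname{diag}(\theta,\dots,\theta)$. It intertwines the third operator precisely when $\theta$ is $\cT$--linear. Thus $U\mapsto V$ is fully faithful, both over $R$ and over $R_\QQ$.

Let $\cD_F$ be the image of $(\cT e_1,\cT e_2,\cT e_3,\gamma_0)$ under this functor. Steps 1--3 now give (a) and (b).
\end{proof}

\section{Realizing a factorization problem}\label{creal}

Fix a factorization problem $\cD=(A,B,C,\gamma)$. We shall associate to it a $\Pi$--algebra $\Lambda(\cD)$ (see Definition~\ref{dlambda}), and prove:

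\begin{thm}\label{treal}
\begin{enumerate}
\item[(a)] If $\cD$ has a $5$--local solution, then $\Lambda(\cD)$ is realizable.
\item[(b)] If $\Lambda(\cD)$ is realizable, then $\cD$ has a rational solution.
\end{enumerate}
\end{thm}

The proof is given in \S\S\ref{sproofa}--\ref{sproofb}. We first build a space from a solution, and then observe that its $\Pi$--algebra does not depend on the solution.

\begin{construct}\label{cspace}
For a representation $V$, define $\bK V\in\Loc(BT;R)$ by
\[
\bK V:=\fib\Bigl(\sum_{i=0}^3y_i\otimes V_i\colon V\to V[2]\Bigr).
\]
This is an additive functor of $V$. Its homology is $V$ in each of the degrees $0$ and $1$. By Example~\ref{ehol}, the holonomy of $e\in\pi_2BT$ is $\pm\sum_iy_i(e)V_i$.

Let $(\lambda,\varphi,\psi)$ be a $5$--local solution of $\cD$, and consider the maps
\[
\bK A\xrightarrow{\ \delta_1:=g\otimes\bK\varphi\ }\bK B[4]\xrightarrow{\ \delta_2:=wg\otimes\bK\psi\ }\bK C[10].
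\]
Since $f=wg^2$ and $\psi\varphi=\lambda\gamma$, we may choose a homotopy $\delta_2\delta_1\simeq\lambda f\otimes\bK\gamma$ over $BT$.

Now pull everything back to $Y^\lambda$. There $\lambda f$ has a canonical nullhomotopy $\nu$, coming from the definition of $Y_9(\lambda f)$ as a fiber. Together, the two homotopies determine a lift
\[
\tilde\delta\colon\bK A\to\bN:=\fib(\delta_2)
\]
of $\delta_1$. Set $\bM:=\fib(\tilde\delta)$. For dimensional reasons, $H_\ast\bM$ consists of $A$ in degrees $0$ and $1$, $B$ in degrees $3$ and $4$, and $C$ in degrees $8$ and $9$.

We regard $\bM[12]$ as an object of $\Loc(B\Gamma\times Y^\lambda;\ZZ)$, and let
\[
X=X(\cD;\lambda,\varphi,\psi)\to B\Gamma\times Y^\lambda
\]
be its fiberwise infinite loop space.
\end{construct}

\begin{prop}\label{ptable}
The $\Pi$--algebra $\pi_\ast X$ has the following description.
\begin{enumerate}
\item[(a)] The groups in dimensions $\leq10$ form a sub-$\Pi$--algebra, isomorphic to $\pi_\ast(B\Gamma\times Y^1)$.
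\item[(b)] The other groups vanish, except for the $R$--modules
\[
\pi_{12}=\pi_{13}=A,\qquad\pi_{15}=\pi_{16}=B,\qquad\pi_{20}=\pi_{21}=C .
\]
\item[(c)] For $e\in\pi_2$, the maps $[e,-]$ on $\pi_{12}$, $\pi_{15}$ and $\pi_{20}$ are, respectively,
\[
\pm\sum_iy_i(e)A_i,\qquad \pm\sum_iy_i(e)B_i,\qquad \pm\sum_iy_i(e)C_i .
\]
\item[(d)] The maps $[c,-]\colon\pi_{12}\to\pi_{20}$ and $[c,-]\colon\pi_{13}\to\pi_{21}$ are $\pm\gamma$.
\item[(e)] For $x\in\pi_i$ with $i\geq12$, all other Whitehead products of $x$ with classes of dimension $\geq2$ vanish. So do the compositions $x\circ\alpha$ for $\alpha\in\pi_mS^i$ with $m>i$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and (b) follow from the zero section and Proposition~\ref{pbase}(a).

The compositions in (e) vanish because $\pi_mS^i$ is finite for $12\leq i<m\leq21$, while $\pi_mX$ is torsion-free. The Whitehead product of two classes of dimension $\geq12$ lies in dimension $\geq23$, so it vanishes. Products of such classes with $\pi_{10}X$ are torsion, so they vanish too. By Fact~\ref{fwp}(b), it remains to find the holonomy on $\bM$ of $e\in\pi_2$, of $b\in\pi_3$, and of $c\in\pi_9$.

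For $e$, we apply naturality to the maps $\bM\to\bK A$, $\bN[-1]\to\bM$, $\bN\to\bK B[4]$ and $\bK C[9]\to\bN$. This gives (c).

For $b$, the only possible component is $H_1\bM\to H_3\bM$. The map $\bM\to\fib(\delta_1)$ is an isomorphism on these groups. Its target is pulled back from $BT$, where $b$ is null. So $h(b)=0$.

For $c$, we pull back along $c\colon S^9\to Y^\lambda$, which lies over the base point of $BT$. The systems $\bK A$ and $\bN$, and the homotopy chosen over $BT$, all become constant. The nullhomotopy $c^\ast\nu$ differs from a constant one by a generator $\sigma\in H^9(S^9;\ZZ)$, since $c$ generates $\pi_9\Omega K(\ZZ,10)$. Therefore $c^\ast\tilde\delta$ differs from a constant map by
\[
\bK A\xrightarrow{\ \sigma\otimes\bK\gamma\ }\bK C[9]\longrightarrow\bN .
\]
The constant map is null, because the stalk of $\bK A$ has free homology in degrees $\leq1$, and that of $\bN$ has homology in degrees $\geq4$. Example~\ref{ehol} now gives (d).
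\end{proof}

\begin{defn}\label{dlambda}
The enlarged problem $\cD^+:=(A,B\oplus A,C,\gamma)$ always has the $5$--local solution
\[
\lambda=1,\qquad\varphi(a)=(0,a),\qquad\psi(x,a)=\gamma(a).
\]
Let $X^+$ be the corresponding space. Define $\Lambda(\cD)\subseteq\pi_\ast X^+$ by taking the summand $B$ of $B\oplus A$ in dimensions $15$ and $16$, and the whole group in all other dimensions.
\end{defn}

By Proposition~\ref{ptable} and Fact~\ref{fhilton}, $\Lambda(\cD)$ is a sub-$\Pi$--algebra of $\pi_\ast X^+$, and the projection onto it is a morphism. Thus $\Lambda(\cD)$ is a retract of a realizable $\Pi$--algebra. It is described by (a)--(e) of Proposition~\ref{ptable}, whether or not $\cD$ has a solution.

\subsection{Proof of Theorem~\ref{treal}(a)}\label{sproofa}
Let $(\lambda,\varphi,\psi)$ be a $5$--local solution. Then $\pi_\ast X(\cD;\lambda,\varphi,\psi)$ and $\Lambda(\cD)$ are both described by Proposition~\ref{ptable}, with the same signs. So they are isomorphic by Fact~\ref{fhilton}. \hfill$\Box$

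\subsection{Proof of Theorem~\ref{treal}(b)}\label{sproofb}
Let $X$ be any space with $\pi_\ast X\cong\Lambda:=\Lambda(\cD)$.

\medskip\noindent\textbf{The base.}\quad
The group $\Gamma$ acts trivially on $\Lambda_i$ for $i\leq10$, and $B\Gamma$ is a point or a circle. So $P_2X\simeq B\Gamma\times BT$, and $H^4(P_2X;\ZZ)=H^4(BT;\ZZ)$. Apply Proposition~\ref{pbase}(b) to the universal cover of $P_{10}X$. We find that $P_3X\simeq B\Gamma\times Y_3$, and that the next $k$--invariant
\[
k\in H^{10}(B\Gamma\times Y_3;\ZZ)
\]
satisfies $\ev(k|_{Y_3})\neq0$.

By Lemma~\ref{lcoh}(a), $H^{10}(B\Gamma\times Y_3;\QQ)=\bar S^{10}\otimes\QQ$. So some non-zero integer multiple of $k$ is the image of a polynomial $f'\in S^{10}$, and
\begin{equation}\label{eqnonzero}
\ev(f')\neq0 .
\end{equation}
Setting $Y':=Y_9(f')$, we obtain a map
\[
\rho\colon P_{10}X\to P_9X\to B\Gamma\times Y'
\]
which is an isomorphism on $\pi_1$ and $\pi_2$, and a rational isomorphism on the higher homotopy groups. The minimal model of $Y'$ is $\cA=(S\otimes\QQ)\otimes E(\xi,\zeta)$, where the exterior generators have degrees $3$ and $9$, and
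\[
d\xi=q,\qquad d\zeta=f' .
\]

\medskip\noindent\textbf{The local system.}\quad
The fiber of $X\to P_{10}X$ is $11$--connected, so its rational Hurewicz map is an isomorphism in dimensions $\leq22$. Let $\bM$ be the truncation $\tau_{\leq21}$ of the local system of reduced rational chains on the fibers. Then, as $R_\QQ$--modules,
\[
H_i:=H_i\bM=\Lambda_i\otimes\QQ\qquad\text{for }i\geq12 ,
\]
and $H_i=0$ for $i<12$. By Fact~\ref{fwp}(a), the holonomy of $\bM$ is given by the Whitehead products of $\Lambda$.

The map $\Omega\rho$ is a rational homology equivalence, so $\rho^\ast$ is an equivalence on rational local systems. We may therefore regard $\bM$ as an object of
\[
\Loc(B\Gamma\times Y';\QQ)\simeq\Loc(Y';R_\QQ).
\]

\medskip\noindent\textbf{The equations.}\quad
Write the element provided by Lemma~\ref{ltwist} as
\[
\Theta=\Delta+\xi\Delta'+\zeta\Delta''+\xi\zeta\Delta''',
\]
where $\Delta,\dots,\Delta'''$ are matrices over $S\otimes R_\QQ$. The part of the equation $d\Theta+\Theta^2=0$ which involves neither $\xi$ nor $\zeta$ is
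\begin{equation}\label{eqmc}
\Delta^2+q\Delta'+f'\Delta''=0 .
\end{equation}

Let $\Delta_{i,j}$ denote the component of $\Delta$ from $H_i$ to $H_j$. It vanishes unless $j-i$ is odd and positive. When $j-i=1$ it is linear in the generators of $S$, so it is given by the holonomy of $\pi_2$. By Proposition~\ref{ptable}(c), there are signs $\varepsilon_A,\varepsilon_B,\varepsilon_C$ with
\begin{equation}\label{eqlin}
\Delta_{12,13}=\varepsilon_A\sum_iy_iA_i,\quad
\Delta_{15,16}=\varepsilon_B\sum_iy_iB_i,\quad
\Delta_{20,21}=\varepsilon_C\sum_iy_iC_i .
\end{equation}
Similarly, $\Delta''$ raises degrees by at least $8$, and $\Delta''_{12,20}$ is given by the holonomy of $\pi_9$. By Proposition~\ref{ptable}(d), $\Delta''_{12,20}=\mu\gamma$ for some non-zero $\mu\in\QQ$.

Since $H$ is concentrated in degrees $12,13,15,16,20,21$, the components $H_{12}\to H_{16}$, $H_{15}\to H_{21}$ and $H_{12}\to H_{20}$ of \eqref{eqmc} are the following congruences modulo $q$:
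\begin{align}
\Delta_{13,16}\Delta_{12,13}+\Delta_{15,16}\Delta_{12,15}&\equiv0,\label{eqone}\\
\Delta_{16,21}\Delta_{15,16}+\Delta_{20,21}\Delta_{15,20}&\equiv0,\label{eqtwo}\\
\Delta_{15,20}\Delta_{12,15}+\Delta_{13,20}\Delta_{12,13}&\equiv-\mu f'\gamma.\label{eqthree}
\end{align}
Substitute $u=v=0$ and $w=1$. This kills $q$, and leaves identities of polynomials in $y_0,\dots,y_3$. Set
\[
\varphi:=\ev(\Delta_{12,15}),\qquad\varphi':=\ev(\Delta_{13,16}),\qquad\psi:=\ev(\Delta_{15,20}).
\]

By \eqref{eqlin}, the coefficient of the monomial $y_i$ in \eqref{eqone} is
\[
\varepsilon_A\varphi'A_i+\varepsilon_BB_i\varphi=0 .
\]
For $i=0$ this says that $\varepsilon_A\varphi'=-\varepsilon_B\varphi$. For $i=1,2,3$ it then says that $\varphi A_i=B_i\varphi$. In the same way, \eqref{eqtwo} gives $\psi B_i=C_i\psi$. Finally, the constant term of \eqref{eqthree} is
\[
\psi\varphi=-\mu\,\ev(f')\,\gamma .
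\]
By \eqref{eqnonzero} the scalar on the right is non-zero. Dividing $\psi$ by it gives a rational solution of $\cD$. \hfill$\Box$

\begin{example}
Let $\Gamma$ be trivial, $A=C=\ZZ$, $B=0$ and $\gamma=\Id$, with the three endomorphisms all zero. Then $\cD$ has no rational solution, so $\Lambda(\cD)$ is not realizable. On the other hand, its truncation to dimensions $\leq10$ is realized by $Y^1$, and its rationalization is realizable by \cite{Qu}.

The obstruction is equation \eqref{eqthree}. The torsion operation $b\circ\alpha_1$ makes the constant term of its right side non-zero, while that of its left side factors through $\Lambda_{15}=0$.
\end{example}

\section{Undecidability}\label{cund}

It remains to put the pieces together.

\subsection{Proof of Theorem~\ref{tmain}}
Set $\Lambda_F:=\Lambda(\cD_F)$, with $\cD_F$ as in Proposition~\ref{pfact}. Parts (a)--(c) were noted after Definition~\ref{dlambda}.

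For (d), suppose that $F$ has a zero over $R_\QQ$. Then $\cD_F$ has a $5$--local solution by Proposition~\ref{pfact}(a), so $\Lambda_F$ is realizable by Theorem~\ref{treal}(a). Conversely, if $\Lambda_F$ is realizable, then $\cD_F$ has a rational solution by Theorem~\ref{treal}(b). So $F$ has a zero over $R_\QQ$ by Proposition~\ref{pfact}(b). \hfill$\Box$

\subsection{Proof of Corollary~\ref{cmain}}\label{sproofcor}
Part (b) is Theorem~\ref{tmain} for the trivial group.

For (a), let $R_\QQ=\QQ[t^{\pm1}]$. We claim that $n\in R_\QQ$ is an integer if and only if there are $a,a',x,x'\in R_\QQ$ with
\begin{equation}\label{eqint}
(n^2+1)a=1,\qquad xx'=1,\qquad x=1+n(t-1)+(t-1)^2a' .
\end{equation}
If $n$ is an integer, take $x=t^n$. Conversely, the first equation gives $n\in\QQ$, by Lemma~\ref{lconst}. The second says that $x=rt^j$ for some $r\in\QQ$ and $j\in\ZZ$. Evaluating the third equation and its derivative at $t=1$ gives $r=1$ and $n=j$.

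Now let $G\in\ZZ[n_1,\dots,n_l]$. Consider the system consisting of $G=0$ and one copy of \eqref{eqint} for each $n_i$. Move all terms to the left side, and let $F$ be the sum of the squares of the resulting polynomials. Since $\QQ(t)$ is formally real, $F$ has a zero over $R_\QQ$ if and only if $G$ has an integer zero.

By Theorem~\ref{tmain}(d), this happens if and only if $\Lambda_F$ is realizable. The set of $G$ with an integer zero is recursively enumerable but not recursive \cite{Mat}, so its complement is not recursively enumerable. Since $F$ is computed from $G$, both assertions of (a) follow. \hfill$\Box$

\begin{remark}
The appearance of $\QQ[\Gamma]$ in Theorem~\ref{tmain}, rather than $\ZZ[\Gamma]$, reflects Proposition~\ref{pbase}(a). The $\Pi$--algebra sees the $k$--invariant $\lambda f$ only modulo $5$, so $\lambda$ is free to absorb denominators. This is why the simply connected case leads to Hilbert's tenth problem over $\QQ$. We have not shown that, conversely, a solution to that problem would decide the simply connected realization problem.
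\end{remark}

\end{document}
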